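\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\setlist[enumerate]{leftmargin=*,label=\textup{(\roman*)},itemsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
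\newcommand{\dv}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\RCD}{\operatorname{RCD}}

\title[Volume growth and fundamental groups]
{Volume growth and fundamental groups of Calabi-Yau spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Fu, Guo, Song and Wang recently proved that the regular locus of a
projective Calabi-Yau variety with klt singularities has almost abelian
fundamental group, of rank twice the augmented irregularity. We give a
short proof of their theorem, including the product decomposition. An
integration by parts gives an $L^2$ Hessian estimate on the incomplete
universal cover of the regular locus. The Li-Yau inequality and
polynomial volume growth follow. The proof uses neither RCD theory nor
the finiteness of local fundamental groups of klt singularities.
\end{abstract}
\maketitle

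\section{Introduction}\label{sec:introduction}

One of the oldest links between Ricci curvature and the fundamental
group passes through the volume of balls in the universal cover.
Milnor \cite{Milnor} used it to show that the fundamental group of a
compact manifold with nonnegative Ricci curvature has polynomial
growth, and Gromov \cite{Gromov} proved that every finitely generated
group of polynomial growth has a nilpotent subgroup of finite index.
By Yau's theorem \cite{Yau}, this applies to compact K\"ahler
manifolds with $c_1=0$. For these, the Cheeger-Gromoll theorem
\cite{CG} and the Beauville-Bogomolov decomposition
\cite{Beauville,Bogomolov} say more: a finite cover is the product of
a torus and a simply connected manifold. In particular, the
fundamental group is almost abelian, that is, it has an abelian
subgroup of finite index.

For projective varieties with mild singularities, the torus factor was
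split off by Kawamata \cite{Kawamata}, and the remaining factor was
decomposed by Druel \cite{Druel}, Greb-Guenancia-Kebekus \cite{GGK}
and H\"oring-Peternell \cite{HP}. These works left open whether the
regular locus of the remaining factor has finite fundamental group.
That locus carries the Ricci-flat metrics of Eyssidieux-Guedj-Zeriahi
\cite{EGZ}, but they are incomplete, so the classical comparison
theorems do not apply.

The question was settled by Fu-Guo-Song-Wang \cite{FGSW}. They start
from the RCD structure on the variety, due to Guo-Song-Sturm
\cite{GSS}, and from Braun's finiteness theorem for local fundamental
groups \cite{Braun}. They identify the metric completion of the
universal cover of the regular locus with a normal complex space, and
prove that it is an RCD space by Monge-Amp\`ere approximation on an
orbifold resolution, Ricci entropy estimates and Moser iteration. They
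then split it, first metrically and afterwards holomorphically.
Fu-Song \cite{FS} have localized this argument to obtain virtual
nilpotence for log canonical pairs, and Braun-Figueroa \cite{BF} have
used the theorem of \cite{FGSW} to treat klt pairs with nef log
anticanonical divisor. Related group theorems for pairs appear in the
work of Jiang-Li \cite{JL} on special varieties. The purpose of this
paper is to prove the theorem of \cite{FGSW} by Milnor's method,
working on the smooth incomplete cover and never completing it.

\bigskip

By a \emph{projective Calabi-Yau variety} we mean a connected normal
complex projective variety $X$ which is klt and satisfies
$K_X\equiv0$. A point is allowed. We put $n=\dim X$ and
$q(X)=h^1(X,\cO_X)$. All covers are connected, and a finite surjective
morphism of normal varieties is \emph{quasi-\'etale} if it is \'etale
in codimension one. Let $q'(X)$ and $\widetilde q(X)$ be the suprema of
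$q(X')$ over the finite \'etale and the finite quasi-\'etale covers
$X'\to X$, respectively.

Our analytic result is the following volume bound.

\begin{theorem}\label{thm:growth}
Let $X$ be a projective Calabi-Yau variety of dimension $n\ge1$, and
let $\omega$ be the singular Ricci-flat metric of a polarization. Equip
the universal cover $p:M\to X_{\reg}$ with the metric $p^*\omega$ and
its length distance. For each $x\in M$ there is a constant $C$ such that
\[
 \Vol B_R(x)\le CR^{2n}\qquad(R\ge1).
\]
Consequently, $\pi_1(X_{\reg})$ has polynomial growth of degree at
most $2n$.
\end{theorem}

This bound is also a consequence of the $\RCD(0,2n)$ property
established in \cite{FGSW}. What is new here is its direct proof.
Combining it with the theorems of Gromov and Kawamata, we recover the
main result of that paper \cite[Theorem~1.3]{FGSW}.

\begin{theorem}[Fu-Guo-Song-Wang]\label{thm:main}
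Every projective Calabi-Yau variety $X$ has a finite quasi-\'etale
cover $A\times Y\to X$ in which $A$ is an abelian variety of dimension
$\widetilde q(X)$, and $Y$ is a normal projective variety with
canonical singularities such that
\[
 K_Y\sim0,\qquad \widetilde q(Y)=0,\qquad \pi_1(Y_{\reg})=\{1\}.
\]
In particular, $\Z^{2\widetilde q(X)}$ embeds in $\pi_1(X_{\reg})$
with finite index.
\end{theorem}

The corresponding statement for the whole space
\cite[Theorem~1.2]{FGSW} now follows as a corollary.

\begin{corollary}\label{cor:etale}
Every projective Calabi-Yau variety $X$ has a finite \'etale cover
$A\times Y\to X$ in which $A$ is an abelian variety of dimension
$q'(X)$ and $Y$ is a simply connected projective Calabi-Yau variety.
Thus the universal cover of $X$ is biholomorphic to
$\C^{q'(X)}\times Y$, and $\Z^{2q'(X)}$ embeds in $\pi_1(X)$ with
finite index.
\end{corollary}

The heart of the proof is the estimate
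\begin{equation}\label{eq:intro-hessian}
 \|\Hess f\|_{L^2(M)}\le\|f-\Delta f\|_{L^2(M)}
\end{equation}
for $f$ in the domain of the Laplacian. Write $\Hess f=H^++H^-$, where
$H^+$ commutes and $H^-$ anticommutes with the complex structure $J$.
The two parts are bounded for different reasons.
\begin{enumerate}
\item The bound for $H^+$ holds on every complete K\"ahler manifold,
whatever its curvature. We may therefore approximate $\omega$ by
explicit complete metrics on $X_{\reg}$, and no control of their Ricci
curvature is needed.
\item The bound $\|H^-\|_2\le\|H^+\|_2$ is proved for $\omega$ itself.
By Ricci-flatness, $|H^-|^2-|H^+|^2$ is a divergence. After a suitable
weight is inserted, the boundary term depends only logarithmically on
$|\nabla f|$, and it vanishes because the singular set has complex
codimension at least two.
\end{enumerate}
Estimate \eqref{eq:intro-hessian} is enough to justify the maximum
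principle in the proof of the Li-Yau inequality \cite{LY}. That
inequality can be integrated along arbitrary curves, so minimizing
geodesics are never needed.

Several ingredients are borrowed from the earlier proofs. The splitting
of the Hessian, the Stokes identity for $H^+$, the Kato inequality for
$H^-$ and the use of $\log(1+|\nabla f|^2)$ come from \cite{GSS}. Our
Lemma~\ref{lem:cutoff} takes the place of the Ricci entropy bound of
that paper, and rests on the vanishing of the same intersection
number. The idea of solving $f-\Delta f=v$ on $M$ and summing over the
sheets is taken from \cite{FGSW}. Approximation by complete K\"ahler
metrics is a device of Demailly \cite{Demailly}, and the passage from
polynomial growth to almost abelianity through the Albanese map follows
P\u aun's treatment of the smooth nef case \cite{Paun}. The theorems of
Gromov and Kawamata replace the splitting arguments of \cite{FGSW}. We
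make no statement about the metric completion of $M$, on which
\cite{FGSW} gives much more information.

Section~\ref{sec:cutoff} constructs the cutoff functions and the
complete metrics. We prove \eqref{eq:intro-hessian} in
Section~\ref{sec:hessian} and Theorem~\ref{thm:growth} in
Section~\ref{sec:growth}. Theorem~\ref{thm:main} and
Corollary~\ref{cor:etale} are deduced in Section~\ref{sec:groups}.

\section{Cutoff functions and complete metrics}\label{sec:cutoff}

Theorem~\ref{thm:growth} is clear for an elliptic curve, so we assume
$n\ge2$ in Sections~\ref{sec:cutoff}-\ref{sec:growth}.

\subsection{The Ricci-flat metric}
Embed $X$ in $\mathbb P^m$ by a large multiple of the polarization, and
choose coordinates so that the singular set is
$X\cap\{z_0=\dots=z_k=0\}$. On $X_{\reg}$, put
\[
 \theta=\ddc\log|z|^2,\qquad
 \psi=\log\frac{|z_0|^2+\dots+|z_k|^2}{|z|^2}-1.
\]
Then $\psi\le-1$ and $\theta+\ddc\psi\ge0$, and the sets
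$\{\psi\ge-j\}$ form a compact exhaustion of $X_{\reg}$. Fix a
resolution $\nu:Z\to X$, obtained by blowups over the singular set, on
which the ideal generated by $z_0,\dots,z_k$ becomes $\cO_Z(-E)$ for a
divisor $E$. We identify $Z\setminus E$ with $X_{\reg}$.

By \cite[Theorem~7.5]{EGZ}, there is a bounded
$\theta$-plurisubharmonic function $\varphi$ on $X$ such that
$\omega=\theta+\ddc\varphi$ is a smooth Ricci-flat K\"ahler metric on
$X_{\reg}$. Up to scale, this is the metric in
Theorem~\ref{thm:growth}. The only further property we need is that
\begin{equation}\label{eq:lower}
 \omega\ge c\,e^{N\psi}\theta\quad\text{on }X_{\reg}
\end{equation}
for some constants $c>0$ and $N\ge0$. By \cite[Theorem~1.1]{CCHSTT},
this holds even with $N=0$.

\begin{remark}
With an unspecified $N$, the bound \eqref{eq:lower} is a by-product of
the usual proof that $\omega$ is smooth, which uses Tsuji's barrier
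\cite{Tsuji}. We recall this when $K_X\sim0$, the only case used in
Section~\ref{sec:groups}. Then $Z$ carries a holomorphic $n$-form
$\Omega$ vanishing only on $E$. Choose a K\"ahler form $\beta$ on $Z$
and a function $\rho\le0$ with logarithmic poles along $E$ such that
$\theta+\ddc\rho\ge\beta$ off $E$. The metric $\omega$ is the limit, as
$t\to0$, of the solutions $\sigma_t=\nu^*\theta+t\beta+\ddc\varphi_t$ of
$\sigma_t^n=c_t(|\Omega|_\beta^2+t)\beta^n$, whose normalized potentials
are uniformly bounded \cite{EGZ,DP}. Since $\Ric(\sigma_t)\le C\beta$,
the Aubin-Yau inequality gives, for a large constant $\Lambda$,
\[
 \tr_{\sigma_t}\ddc\big(\log\tr_\beta\sigma_t+\Lambda(\rho-\varphi_t)\big)
 \ge\tr_{\sigma_t}\beta-\Lambda n.
\]
The maximum principle and the bound $\sigma_t^n\le C\beta^n$ yield
$\sigma_t\le Ce^{-\Lambda\rho}\beta$. Hence
$\omega\le e^{-C\psi}\beta$. Together with
$\omega^n\ge e^{C\psi}\beta^n$, this implies \eqref{eq:lower}.
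\end{remark}

Unless otherwise stated, norms, integrals and the operator
$\Delta=\dv\nabla$ refer to $\omega$ or to its lift to $M$. We omit the
volume measure from the notation.

\subsection{Cutoff functions}
Logarithmic cutoffs with small gradient are standard, see
\cite[Lemma~8.2]{GPSS}. We also need to control their Laplacians.

\begin{lemma}\label{lem:cutoff}
There are functions $\chi_j\in C_c^\infty(X_{\reg})$, with
$0\le\chi_j\le1$ and $\chi_j=1$ on $\{\psi\ge-j\}$, such that
\[
 \int_{X_{\reg}}|\nabla\chi_j|^2\longrightarrow0,\qquad
 \int_{X_{\reg}}\log(1+s)\,|\Delta\chi_j|\longrightarrow0
\]
for every nonnegative $s\in L^1(X_{\reg})$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:no-mass}
 \Delta\psi\in L^1(X_{\reg}),\qquad\int_{X_{\reg}}\Delta\psi=0.
\end{equation}
By the Poincar\'e-Lelong formula, $\ddc\psi$ extends from $X_{\reg}$ to
a smooth closed form $\alpha$ on $Z$, in the class $-2\pi[E]$. Since
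$\varphi$ is bounded, the Bedford-Taylor product $(\nu^*\omega)^{n-1}$
is a closed positive current which is cohomologous to
$\nu^*\theta^{n-1}$ and has no mass on $E$ \cite{BT}. Hence
$\Delta\psi\,\omega^n=2n\,\alpha\wedge\omega^{n-1}$ is integrable on
$X_{\reg}$, and
\[
 \int_{X_{\reg}}\alpha\wedge\omega^{n-1}
 =\int_Z\alpha\wedge\nu^*\theta^{n-1}
 =-2\pi\int_E\nu^*\theta^{n-1}=0,
\]
because $\dim\nu(E)\le n-2$. This proves \eqref{eq:no-mass}.

Let $\kappa$ be a smooth convex function on $\R$ which is constant on
$(-\infty,-1]$ and satisfies $\kappa(t)=t$ for $t\ge0$. For $j\ge1$, set
\[
 \psi_j=\kappa(\psi+j),\qquad \chi_j=\frac{\psi_{2j}-\psi_j}{j},\qquad
 \delta_j=\int_{\{\psi<-j\}}|\Delta\psi|.
\]
Then $\delta_j$ decreases to zero. Since $0\le\kappa'\le1$, we have
$0\le\chi_j\le1$. Moreover, $\chi_j=1$ on $\{\psi\ge-j\}$ and
$\chi_j=0$ on $\{\psi\le-2j-1\}$. Consider
\[
 \Delta\psi_j-\Delta\psi
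 =\big(\kappa'(\psi+j)-1\big)\Delta\psi+\kappa''(\psi+j)|\nabla\psi|^2.
\]
The left side has integral zero, by \eqref{eq:no-mass} and because
$\psi_j$ is constant outside a compact set. On the right, the first term
has $L^1$ norm at most $\delta_j$ and the second is nonnegative.
Therefore $\|\Delta\psi_j-\Delta\psi\|_1\le2\delta_j$.

Next, $e^\psi$ is the restriction of a smooth function on
$\mathbb P^m$, so \eqref{eq:lower} gives
$|\Delta\psi|+|\nabla\psi|^2\le Ce^{-(N+2)\psi}$. Altogether, for a
constant $C_1$ independent of $j$,
\begin{equation}\label{eq:cutoff-bounds}
 \|\Delta\chi_j\|_1\le\frac{4\delta_j}{j},\qquad
 \|\Delta\chi_j\|_\infty\le e^{C_1j}.
\end{equation}
In particular, $\int|\nabla\chi_j|^2=-\int\chi_j\Delta\chi_j\to0$.
Finally, we apply the inequality $\log(1+s)\le\log(1+T)+s/T$ with
$T=e^{(C_1+1)j}$, and obtain
\[
 \int\log(1+s)\,|\Delta\chi_j|
 \le4(C_1+2)\delta_j+e^{-j}\|s\|_1\longrightarrow0.\qedhere
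\]
\end{proof}

\subsection{Complete metrics and the Sobolev space}
For $\eps>0$, define
\begin{equation}\label{eq:complete}
 \omega_\eps=\omega+\eps\big(\theta-\ddc\log(-\psi)\big)
 \ge\omega+\eps\,\frac{\sqrt{-1}\,\partial\psi\wedge\bar\partial\psi}{\psi^2}.
\end{equation}
The inequality holds because $\psi\le-1$ and $\ddc\psi\ge-\theta$. It
shows that $\omega_\eps$ is a K\"ahler metric on $X_{\reg}$ for which
the exhaustion function $\log(-\psi)$ has bounded gradient. Thus
$\omega_\eps$ and its lift to $M$ are complete. Clearly
$\omega_\eps\to\omega$ locally smoothly as $\eps\to0$.

We use the same symbol for a function or metric on $X_{\reg}$ and for
its pullback to $M$. In the other direction, we write
\[
 (p_*h)(x)=\sum_{y\in p^{-1}(x)}h(y),\qquad\text{so that}\qquad
 \int_{X_{\reg}}p_*h=\int_Mh\quad(h\ge0).
\]
Vector fields are summed in the same way, using the isometries
$\dd p_y$. Let $W^{1,2}(M)$ be the space of functions $f\in L^2(M)$
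whose weak gradient lies in $L^2(M)$.

\begin{lemma}\label{lem:density}
The space $C_c^\infty(M)$ is dense in $W^{1,2}(M)$.
\end{lemma}

\begin{proof}
Let $f\in W^{1,2}(M)$ and $S=(p_*f^2)^{1/2}$. The Cauchy-Schwarz
inequality, applied locally to finite partial sums, shows that
$S\in W^{1,2}(X_{\reg})$ and $|\nabla S|^2\le p_*|\nabla f|^2$. The
function $f_l=lf/\max(l,S)$ agrees with $f$ on $\{S\le l\}$. Elsewhere
$|f_l|\le|f|$ and $|\nabla f_l|\le|\nabla f|+|f||\nabla S|/S$, so
$p_*|\nabla f_l|^2\le4p_*|\nabla f|^2$. Hence $f_l\to f$ in
$W^{1,2}(M)$ as $l\to\infty$, and we may assume that $S$ is bounded.

In that case
$\int_Mf^2|\nabla\chi_j|^2=\int_{X_{\reg}}S^2|\nabla\chi_j|^2\to0$, so
$\chi_jf\to f$ in $W^{1,2}(M)$. We may thus assume that $f$ is supported
over a compact subset of $X_{\reg}$. There $\omega$ is uniformly
equivalent to the complete metric $\omega_1$. It remains to multiply $f$
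by distance cutoffs for $(M,\omega_1)$ and to mollify.
\end{proof}

By Lemma~\ref{lem:density}, the Dirichlet Laplacian of $M$ is a
self-adjoint operator with domain
\[
 D(\Delta)=\{f\in W^{1,2}(M):\Delta f\in L^2(M)\}.
\]
In particular, for $v\in L^2(M)$, the function $(1-\Delta)^{-1}v$ is the
only solution of $f-\Delta f=v$ in $W^{1,2}(M)$.

\section{The Hessian estimate}\label{sec:hessian}

The goal of this section is the following estimate.

\begin{proposition}\label{prop:hessian}
Every $f\in D(\Delta)$ satisfies $\|\Hess f\|_2\le\|f-\Delta f\|_2$.
\end{proposition}

For a smooth real function $f$, we view $H=\Hess f$ as a symmetric
endomorphism of the tangent bundle and set $H^\pm=\frac12(H\mp JHJ)$.
These endomorphisms are symmetric and orthogonal to each other, and
$H^\pm J=\pm JH^\pm$. If $e$ is a unit vector, then $e$ and $Je$ are
orthonormal and $|H^\pm Je|=|H^\pm e|$. Therefore
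\begin{equation}\label{eq:kato}
 |H^\pm\nabla f|^2\le\tfrac12|H^\pm|^2|\nabla f|^2.
\end{equation}
In the next two lemmas, $v\in C_c^\infty(M)$ and $f=(1-\Delta)^{-1}v$.

\subsection{The invariant part}

\begin{lemma}\label{lem:plus}
We have $\int_M|H^+|^2\le\frac12\int_Mv^2$.
\end{lemma}

\begin{proof}
For a function $h$ on any K\"ahler manifold, with K\"ahler form $\sigma$,
\[
 4n(n-1)(\ddc h)^2\wedge\sigma^{n-2}
 =\big((\Delta_\sigma h)^2-2|H^+(h)|_\sigma^2\big)\sigma^n.
\]
By Stokes' theorem, $\|\Delta_\sigma h\|_2^2=2\|H^+(h)\|_2^2$ when $h$
has compact support. If $\sigma$ is complete, then $C_c^\infty$ is a
core for $\Delta_\sigma$ \cite{Strichartz}, so this identity holds on
the whole domain of $\Delta_\sigma$.

Apply this on $(M,\omega_\eps)$ to
$f_\eps=(1-\Delta_{\omega_\eps})^{-1}v$. Expanding the square of
$v=f_\eps-\Delta_{\omega_\eps}f_\eps$ gives
\[
 \|f_\eps\|_2^2+2\|\nabla f_\eps\|_2^2+2\|H^+(f_\eps)\|_2^2=\|v\|_2^2,
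\]
where everything is computed with $\omega_\eps$. As $v$ has compact
support, the right side tends to $\int_Mv^2$ when $\eps\to0$. By
interior elliptic estimates, a subsequence of $f_\eps$ converges in
$C^\infty_{\loc}(M)$ to a solution $f_0$ of $f_0-\Delta f_0=v$. Fatou's
lemma shows that $f_0\in W^{1,2}(M)$ and
$2\int_M|H^+(f_0)|^2\le\int_Mv^2$. By uniqueness, $f_0=f$.
\end{proof}

\subsection{The anti-invariant part}

\begin{lemma}\label{lem:minus}
We have $\int_M|H^-|^2\le\int_M|H^+|^2$.
\end{lemma}

\begin{proof}
Every vector field $W$ satisfies Yano's identity \cite{Yano}
\[
 \dv(\nabla_WW)=\tr(\nabla W\circ\nabla W)+W(\dv W)+\Ric(W,W).
\]
Take $W=J\nabla f$. Then $\nabla W=JH$ is trace free, and
$JHJ=H^--H^+$. Since $\Ric=0$, the identity becomes
\begin{equation}\label{eq:yano}
 \dv\big((H^--H^+)\nabla f\big)=|H^-|^2-|H^+|^2.
\end{equation}

We sum over the sheets, and define on $X_{\reg}$
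\[
 s=p_*|\nabla f|^2,\qquad a_\pm=p_*|H^\pm|^2,\qquad
 V_\pm=p_*(H^\pm\nabla f).
\]
These series converge in $C^\infty_{\loc}$. Indeed, over small balls
$U'\Subset U\Subset X_{\reg}$, all but finitely many branches $f_\gamma$
of $f$ solve $\Delta f_\gamma=f_\gamma$. For these,
$\|f_\gamma\|_{C^l(U')}^2\le C_l\|f_\gamma\|_{L^2(U)}^2$ for every $l$,
and the right side is summable in $\gamma$. The function $s$ is
integrable, and so is $a_+$ by Lemma~\ref{lem:plus}. From
\eqref{eq:kato}, \eqref{eq:yano} and the Cauchy-Schwarz inequality, we
obtain
\begin{equation}\label{eq:sums}
 \nabla s=2(V_-+V_+),\qquad \dv(V_--V_+)=a_--a_+,\qquad
 |V_\pm|^2\le\tfrac12a_\pm s.
\end{equation}

Fix $\lambda>0$ and consider the vector field
\begin{equation}\label{eq:field}
 V=\frac{V_--V_+}{1+\lambda s}
  =\frac1{2\lambda}\nabla\log(1+\lambda s)-\frac{2V_+}{1+\lambda s}.
\end{equation}
The first expression and \eqref{eq:sums} give
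\[
 \dv V=\frac{a_--a_+}{1+\lambda s}
       -\frac{2\lambda\big(|V_-|^2-|V_+|^2\big)}{(1+\lambda s)^2}
 \ge\frac{a_-}{(1+\lambda s)^2}-a_+.
\]
We multiply by $\chi_j$ and integrate by parts, now using the second
expression in \eqref{eq:field}. Since $1+\lambda s\ge2\sqrt{\lambda s}$,
its last term has length at most $\sqrt{a_+/\lambda}$. Hence, with all
integrals taken over $X_{\reg}$,
\[
 \int\frac{\chi_j\,a_-}{(1+\lambda s)^2}
 \le\int a_+
 +\frac1{2\lambda}\int\log(1+\lambda s)\,|\Delta\chi_j|
 +\|\nabla\chi_j\|_2\Big(\frac1\lambda\int a_+\Big)^{1/2}.
\]
By Lemma~\ref{lem:cutoff}, the last two terms tend to zero as
$j\to\infty$. Letting first $j\to\infty$ and then $\lambda\to0$, we
conclude from Fatou's lemma that $\int a_-\le\int a_+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hessian}]
If $f-\Delta f\in C_c^\infty(M)$, the estimate follows from
Lemmas~\ref{lem:plus} and~\ref{lem:minus}, since
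$|H|^2=|H^+|^2+|H^-|^2$. In general, choose $v_l\in C_c^\infty(M)$
converging to $f-\Delta f$ in $L^2$. Then $(1-\Delta)^{-1}v_l\to f$ in
$L^2$, and the Hessians form a Cauchy sequence in $L^2$. Their limit is
the distributional Hessian of $f$, which thus satisfies the estimate.
\end{proof}

\begin{remark}
Zero capacity of the singular set would not suffice. For the flat cone
metric $|z|^{2b}|\dd z|^2$ on $\C\setminus\{0\}$ with $b>0$, the origin
has zero capacity. Near the origin, the harmonic function
$\operatorname{Re}z$ has finite energy, but its Hessian is not square
integrable. What fails is the analogue of \eqref{eq:no-mass}, since the
singular set is a divisor.
\end{remark}

\section{The heat flow and volume growth}\label{sec:growth}

Fix $v\in C_c^\infty(M)$ with $v\ge0$ and $\int_Mv=1$, and let
$u(\cdot,t)=e^{t\Delta}v$. We use the following properties of the
Dirichlet heat semigroup, which hold on any connected Riemannian
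manifold, complete or not \cite{Grigoryan}. The function $u$ is smooth
on $M\times[0,\infty)$, is positive for $t>0$, and solves
$\partial_tu=\Delta u=e^{t\Delta}\Delta v$. The semigroup does not
increase the $L^1$ norm, the $L^2$ norm or the Dirichlet energy.
Together with Proposition~\ref{prop:hessian}, this gives
$\int_Mu(\cdot,t)\le1$ and
\begin{equation}\label{eq:heat-bounds}
 \sup_{t\ge0}\big(\|\nabla u\|_2+\|\Delta u\|_2+\|\nabla\Delta u\|_2
 +\|\Hess u\|_2\big)<\infty.
\end{equation}

\subsection{The Li-Yau inequality}
Lemma~\ref{lem:density} yields a maximum principle for subsolutions of
finite energy.

\begin{lemma}\label{lem:maximum}
Let $G$ be smooth on $M\times[0,T]$, with $(\partial_t-\Delta)G\le0$
and $G(\cdot,0)\le0$. If $G_+(\cdot,t)=\max(G(\cdot,t),0)$ is bounded
in $W^{1,2}(M)$ for $0\le t\le T$, then $G\le0$.
\end{lemma}

\begin{proof}
The function $G_+$ is a weak subsolution with zero initial value. Put
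$w(\cdot,t)=\int_0^tG_+(\cdot,\tau)\,\dd\tau$. Integrating in time, we
find that, for each $t$,
\[
 \int_M\big(G_+\phi+\langle\nabla w,\nabla\phi\rangle\big)\le0
 \qquad\text{for }0\le\phi\in C_c^\infty(M).
\]
Since $0\le w(\cdot,t)\in W^{1,2}(M)$, Lemma~\ref{lem:density} allows
us to take $\phi=w(\cdot,t)$. Thus the nonnegative continuous function
$2G_+w=\partial_t(w^2)$ vanishes identically. Hence $w=0$ and $G_+=0$.
\end{proof}

We now follow Li-Yau \cite{LY}, in the linear form known from the
semigroup proofs of their inequality \cite{BL,BG}.

\begin{proposition}\label{prop:li-yau}
On $M\times(0,\infty)$, we have
\[
 |\nabla\log u|^2-\partial_t\log u\le\frac nt.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the gradient of $u$ is bounded.}
Let $h=(1+|\nabla u|^2)^{1/2}$, so that $|\nabla h|\le|\Hess u|$. The
Bochner formula gives
\[
 (\partial_t-\Delta)h=\frac{|\nabla h|^2-|\Hess u|^2}{h}\le0.
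\]
The function $G=h-\sup_Mh(\cdot,0)$ satisfies $G_+\le|\nabla u|$ and
$|\nabla G|\le|\Hess u|$. By \eqref{eq:heat-bounds} and
Lemma~\ref{lem:maximum}, we get $|\nabla u|\le\sup_M|\nabla v|$.

\emph{Step 2: the differential inequality.}
For $\delta>0$, set
\[
 U=u+\delta,\qquad
 F=-U\Delta\log U=\frac{|\nabla u|^2}{U}-\Delta u.
\]
Since $M$ is Ricci-flat of real dimension $2n$, the Bochner formula
gives
\[
 (\partial_t-\Delta)F=-2U|\Hess\log U|^2\le-\frac{F^2}{nU}.
\]
Now let $G=t^2F-ntU$. It vanishes at $t=0$, and
\[
 (\partial_t-\Delta)G\le2tF-\frac{t^2F^2}{nU}-nU
 =-\frac{(tF-nU)^2}{nU}\le0.
\]
We have $G_+\le t^2|F|$ and $\nabla G=t^2\nabla F-nt\nabla u$. By
Step~1 and $U\ge\delta$,
\[
 |F|+|\nabla F|\le C_\delta
 \big(|\nabla u|+|\Delta u|+|\nabla\Delta u|+|\Hess u|\big).
\]
So \eqref{eq:heat-bounds} shows that Lemma~\ref{lem:maximum} applies on
every finite time interval. We obtain $F/U\le n/t$, and the proposition
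follows as $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}}
Let $R\ge1$ and $y\in B_R(x)$. Choose a piecewise smooth curve
$c:[1,1+R^2]\to M$ from $x$ to $y$ with speed at most $1/R$. By
Proposition~\ref{prop:li-yau},
\[
 \frac{\dd}{\dd t}\log u(c(t),t)
 \ge|\nabla\log u|^2-\frac nt-\frac{|\nabla\log u|}{R}
 \ge-\frac nt-\frac1{4R^2}.
\]
Hence $u(y,1+R^2)\ge e^{-1/4}(1+R^2)^{-n}u(x,1)$. Integrating over
$y\in B_R(x)$ and using $\int_Mu\le1$, we obtain
\[
 \Vol B_R(x)\le\frac{e^{1/4}}{u(x,1)}(1+R^2)^n.
\]

We conclude as in \cite{Milnor}. The deck group
$\Gamma=\pi_1(X_{\reg})$ is finitely generated, since $X_{\reg}$ is
quasi-projective. Fix a finite generating set, and let $D$ be the
largest distance by which a generator moves $x$. Choose $r\in(0,1)$ so
that the $\Gamma$-translates of $B_r(x)$ are disjoint. The translates
by elements of word length at most $l$ lie in $B_{Dl+1}(x)$. There are
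therefore $O(l^{2n})$ such elements.\qed

\section{The fundamental groups}\label{sec:groups}

\subsection{Covers and irregularity}
We collect the classical facts that we need. Let $X$ be a projective
Calabi-Yau variety. By the Riemann existence theorem and purity of the
branch locus \cite[Expos\'es X and XII]{SGA1}, the subgroups of finite
index in $\pi_1(X_{\reg})$ correspond to the pointed finite
quasi-\'etale covers $X'\to X$. The subgroup is isomorphic to
$\pi_1(X'_{\reg})$, because the preimage of $X_{\reg}$ has a complement
of codimension at least two in the manifold $X'_{\reg}$. The variety
$X'$ is again Calabi-Yau \cite[Proposition~5.20]{KM}, and the trace map
shows that $q(X')\ge q(X)$. Moreover, $K_X\sim_\Q0$
\cite[Corollary~V.4.9]{Nakayama}, so the index-one cover of $X$ is a
finite quasi-\'etale cover with trivial canonical divisor.

\begin{theorem}[Kawamata, Ambro]\label{thm:albanese}
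Every projective Calabi-Yau variety $X$ has a finite \'etale cover
$A\times Y\to X$, where $A$ is an abelian variety of dimension $q(X)$
and $Y$ is a projective Calabi-Yau variety.
\end{theorem}

For canonical singularities, this is \cite[Theorem~8.3]{Kawamata}; see
also \cite[Section~3]{GKP}. The klt case \cite[Theorem~4.8]{Ambro} is
needed only for Corollary~\ref{cor:etale}. Applying Kawamata's theorem
to index-one covers, we see that $q'(X)\le\widetilde q(X)\le n$, so both
suprema are attained.

The next lemma is well known.

\begin{lemma}\label{lem:betti}
A projective variety $X$ with klt singularities satisfies
\[
 b_1(X_{\reg})=b_1(X)=2q(X).
\]
\end{lemma}

\begin{proof}
Let $\nu:Z\to X$ be a projective resolution which is an isomorphism
over $X_{\reg}$, and such that $Z\setminus X_{\reg}$ is a divisor with
components $E_i$. In the exact sequence
\[
 0\longrightarrow H^1(Z,\Q)\longrightarrow H^1(X_{\reg},\Q)
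 \longrightarrow\bigoplus_i\Q E_i\longrightarrow H^2(Z,\Q),
\]
the last map is injective by the negativity lemma
\cite[Lemma~3.39]{KM}. Thus $b_1(X_{\reg})=b_1(Z)=2q(Z)$. Since klt
singularities are rational \cite[Theorem~5.22]{KM}, we have
$R^1\nu_*\cO_Z=0$, and the exponential sequence then gives
$R^1\nu_*\Z=0$. Hence $q(Z)=q(X)$ and $b_1(Z)=b_1(X)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Choose a finite quasi-\'etale cover $X'\to X$ with
$q(X')=\widetilde q(X)$. Replacing $X'$ by its index-one cover, we may
assume that $K_{X'}\sim0$. Being klt with Cartier canonical divisor,
$X'$ is canonical. Theorem~\ref{thm:albanese} gives a finite \'etale
cover $A\times Y\to X'$ with $\dim A=\widetilde q(X)$, and restriction
to a fiber gives $K_Y\sim0$. If $Y_1\to Y$ is a finite quasi-\'etale
cover, then so is $A\times Y_1\to X$, and
\[
 \dim A+q(Y_1)=q(A\times Y_1)\le\widetilde q(X)=\dim A.
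\]
Thus $\widetilde q(Y)=0$. By Lemma~\ref{lem:betti}, every subgroup of
finite index in $\pi_1(Y_{\reg})$ has finite abelianization.

By Theorem~\ref{thm:growth} and Gromov's theorem \cite{Gromov}, one of
these subgroups is nilpotent. A finitely generated nilpotent group with
finite abelianization is finite, so $\pi_1(Y_{\reg})$ is finite. We now
replace $Y$ by the finite quasi-\'etale cover corresponding to the
trivial subgroup. Then $\pi_1(Y_{\reg})=\{1\}$, and $Y$ is still klt
with $K_Y\sim0$ and $\widetilde q(Y)=0$. In particular, $Y$ is
canonical. Finally, the cover $A\times Y\to X$ corresponds to the
subgroup
\[
 \pi_1(A\times Y_{\reg})=\pi_1(A)\simeq\Z^{2\widetilde q(X)},
\]
which therefore has finite index in $\pi_1(X_{\reg})$.\qed

\subsection{Proof of Corollary~\ref{cor:etale}}
Apply Theorem~\ref{thm:albanese} to a finite \'etale cover of $X$ with
irregularity $q'(X)$. We obtain a finite \'etale cover
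$A\times Y\to X$ with $\dim A=q'(X)$, and maximality gives $q'(Y)=0$ as
above. By Lemma~\ref{lem:betti}, every subgroup of finite index in
$\pi_1(Y)$ has finite abelianization. Since $Y$ is normal, $\pi_1(Y)$
is a quotient of $\pi_1(Y_{\reg})$, so it is almost abelian by
Theorem~\ref{thm:main}. It is therefore finite, and it remains to
replace $Y$ by its universal cover.\qed

\begin{remark}
As in \cite{FGSW}, both decompositions respect the Ricci-flat metric.
Indeed, since $q(Y)=0$, the pullback of a polarization of $X$ is the
exterior product of polarizations of $A$ and $Y$. By the uniqueness
statement in \cite[Theorem~7.5]{EGZ}, the pullback of $\omega$ is the
product of their Ricci-flat metrics.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ambro}
F. Ambro, \emph{The moduli b-divisor of an lc-trivial fibration},
Compos. Math. \textbf{141} (2005), 385--403. Numbering as in
arXiv:math/0308143.

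\bibitem{BL}
D. Bakry and M. Ledoux, \emph{A logarithmic Sobolev form of the Li-Yau
parabolic inequality}, Rev. Mat. Iberoam. \textbf{22} (2006), 683--702.

\bibitem{BG}
F. Baudoin and N. Garofalo, \emph{Perelman's entropy and doubling
property on Riemannian manifolds}, J. Geom. Anal. \textbf{21} (2011),
1119--1131.

\bibitem{Beauville}
A. Beauville, \emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere
classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983),
755--782.

\bibitem{BT}
E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic
functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem{Bogomolov}
F. A. Bogomolov, \emph{On the decomposition of K\"ahler manifolds with
trivial canonical class}, Math. USSR-Sb. \textbf{22} (1974), 580--583.

\bibitem{Braun}
L. Braun, \emph{The local fundamental group of a Kawamata log terminal
singularity is finite}, Invent. Math. \textbf{226} (2021), 845--896.

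\bibitem{BF}
L. Braun and F. Figueroa, \emph{Fundamental groups and coregularity:
klt pairs with trivial and nef log-anticanonical class},
arXiv:2610.21358.

\bibitem{CG}
J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of
nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971),
119--128.

\bibitem{CCHSTT}
Y. Chen, S.-K. Chiu, M. Hallgren, G. Sz\'ekelyhidi, T. D. T\^o and
F. Tong, \emph{On K\"ahler-Einstein currents}, arXiv:2502.09825.

\bibitem{Demailly}
J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur
$\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus
d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm.
Sup. (4) \textbf{15} (1982), 457--511.

\bibitem{DP}
J.-P. Demailly and N. Pali, \emph{Degenerate complex Monge-Amp\`ere
equations over compact K\"ahler manifolds}, Internat. J. Math.
\textbf{21} (2010), 357--405.

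\bibitem{Druel}
S. Druel, \emph{A decomposition theorem for singular spaces with
trivial canonical class of dimension at most five}, Invent. Math.
\textbf{211} (2018), 245--296.

\bibitem{EGZ}
P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Singular
K\"ahler-Einstein metrics}, J. Amer. Math. Soc. \textbf{22} (2009),
607--639.

\bibitem{FGSW}
X. Fu, B. Guo, J. Song and J. Wang, \emph{Fundamental groups of
Calabi-Yau spaces}, arXiv:2610.09269.

\bibitem{FS}
X. Fu and J. Song, \emph{Twisted K\"ahler-Einstein metrics and orbifold
fundamental groups for log canonical pairs}, arXiv:2612.04996.

\bibitem{GGK}
D. Greb, H. Guenancia and S. Kebekus, \emph{Klt varieties with trivial
canonical class: holonomy, differential forms, and fundamental groups},
Geom. Topol. \textbf{23} (2019), 2051--2124.

\bibitem{GKP}
D. Greb, S. Kebekus and T. Peternell, \emph{Singular spaces with
trivial canonical class}, Adv. Stud. Pure Math. \textbf{70} (2016),
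67--113.

\bibitem{Grigoryan}
A. Grigor'yan, \emph{Heat kernel and analysis on manifolds}, AMS/IP
Stud. Adv. Math. 47, Amer. Math. Soc., 2009.

\bibitem{Gromov}
M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ.
Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981), 53--78.

\bibitem{SGA1}
A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental
(SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{GPSS}
B. Guo, D. H. Phong, J. Song and J. Sturm, \emph{Sobolev inequalities
on K\"ahler spaces}, arXiv:2311.00221.

\bibitem{GSS}
B. Guo, J. Song and J. Sturm, \emph{Ricci entropy, RCD structures and
K\"ahler spaces}, arXiv:2609.28986.

\bibitem{HP}
A. H\"oring and T. Peternell, \emph{Algebraic integrability of
foliations with numerically trivial canonical bundle}, Invent. Math.
\textbf{216} (2019), 395--419.

\bibitem{JL}
T. Jiang and J. Li, \emph{Virtual two-step nilpotency of the
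fundamental groups of special quasi-K\"ahler manifolds},
arXiv:2611.14283.

\bibitem{Kawamata}
Y. Kawamata, \emph{Minimal models and the Kodaira dimension of
algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985),
1--46.

\bibitem{KM}
J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem{LY}
P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger
operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem{Milnor}
J. Milnor, \emph{A note on curvature and fundamental group},
J. Differential Geom. \textbf{2} (1968), 1--7.

\bibitem{Nakayama}
N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs
14, Math. Soc. Japan, 2004.

\bibitem{Paun}
M. P\u aun, \emph{Sur le groupe fondamental des vari\'et\'es
k\"ahl\'eriennes compactes \`a classe de Ricci num\'eriquement
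effective}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{324} (1997),
1249--1254.

\bibitem{Strichartz}
R. S. Strichartz, \emph{Analysis of the Laplacian on the complete
Riemannian manifold}, J. Funct. Anal. \textbf{52} (1983), 48--79.

\bibitem{Tsuji}
H. Tsuji, \emph{Existence and degeneration of K\"ahler-Einstein metrics
on minimal algebraic varieties of general type}, Math. Ann.
\textbf{281} (1988), 123--133.

\bibitem{Yano}
K. Yano, \emph{On harmonic and Killing vector fields}, Ann. of Math.
(2) \textbf{55} (1952), 38--45.

\bibitem{Yau}
S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold
and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math.
\textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
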